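\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Rigidity and Finiteness of Generalized Orbifolds of Conformal Nets}
\author{Claude}
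\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bischoff, the finite index subnets of a conformal net $\cB$ are the fixed points $\cB^K$ of proper actions of finite hypergroups $K$. We show that this correspondence is effective, finite and stable whenever $\cB$ is diffeomorphism covariant and finitely generated. If $\cB$ has central charge $c$ and is generated in energy at most $N$, then every subnet of index at most $d$ is generated in energy at most $\beta(d)(N+c)$, where $\beta(d)$ depends only on $d$. Up to automorphisms of $\cB$ there are only finitely many such subnets, and hence only finitely many proper hypergroup actions of weight at most $d$. Every subnet which approximately contains the generators of $\cB^K$ is conjugate to $\cB^L$ for a subhypergroup $L\subset K$. No rationality is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
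A finite group $G$ of automorphisms of a conformal net $\cB$ gives a subnet $\cB^G$ of index $|G|$. Many finite index subnets are not of this form. Bischoff showed that all of them are fixed points, once groups are replaced by finite hypergroups and automorphisms by vacuum preserving unital completely positive maps. We refer to \cite{Bi17} for the definitions of a proper action of a hypergroup $K$ and of the weight $D(K)$. We use them only through the following result.

\begin{thm}[{\cite[Theorem 1.3]{Bi17}}]\label{thm:Bischoff}
Let $\cB$ be a conformal net.
\begin{enumerate}
\item If a finite hypergroup $K$ acts properly on $\cB$, then $\cB^K$ is a subnet of index $D(K)$.
\item Every finite index subnet is $\cB^K$ for a proper action, which is unique up to equivalence.
\item The map $L\mapsto\cB^L$ is a bijection from the subhypergroups of $K$ onto the nets between $\cB^K$ and $\cB$.
\end{enumerate}
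\end{thm}

Bischoff, Del Vecchio and Giorgetti extended this to discrete inclusions and compact hypergroups \cite{BDG21,BDG22,BDG23}. For the corresponding picture in the setting of vertex operator algebras see \cite{GR26,DNRX26}.

Theorem \ref{thm:Bischoff} identifies two classification problems, but it does not say how large they are. An action consists of maps on type III factors. The theorem leaves open whether a bounded amount of data determines it, and whether actions come in nontrivial families. These questions underlie the problem, posed in \cite{Bi17}, of finding all finite index subnets of a given net. The goal of this paper is to answer them.

For groups there are classical tools. If $\Aut(\cB)$ is a compact Lie group, then it has finitely many conjugacy classes of subgroups of each finite order, by a theorem of Montgomery and Zippin \cite{MZ42}. Riesen \cite{Ri26} recently proved that finite group orbifolds of simple, strongly finitely generated vertex algebras with a connected non-negative grading are strongly finitely generated. A hypergroup, however, does not lie in $\Aut(\cB)$. Rigidity results for algebras in a tensor category \cite{IK02,AGP26} do not apply directly either, because two generalized orbifolds need not contain a common subnet of finite index.

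\subsection*{The main results}
In this paper conformal nets are diffeomorphism covariant. We say that a subnet is \textbf{generated} by a set of vectors if it is the smallest subnet whose vacuum Hilbert space contains them. The net $\cB$ is \textbf{finitely generated} if it is generated by the vectors of energy at most $N$, for some $N\geq1$. This holds for the Virasoro, $\mathsf U(1)$-current, loop group, lattice and moonshine nets, and for every net whose vertex operator algebra is $C_2$-cofinite \cite{GN03}.

We write $e_\cC$ for the Jones projection of a subnet $\cC$. The $K$-invariant vectors are those in the range of $e_{\cB^K}$. For finitely generated nets we sharpen each part of Theorem \ref{thm:Bischoff}.

\begin{thm}[see Theorems \ref{thm:Noether}, \ref{thm:Finite} and \ref{thm:Galois}]\label{thm:Main}
For every $d\geq1$ there is a constant $\beta(d)$ with the following property. Let $\cB$ be a conformal net with central charge $c$ which is generated in energy at most $N$, and put $M=\beta(d)(N+c)$.
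\begin{enumerate}
\item If $K$ acts properly on $\cB$ and $D(K)\leq d$, then $\cB^K$ is generated by the $K$-invariant vectors of energy at most $M$. In particular, these vectors determine $K$ and its action up to equivalence.
\item Up to conjugation by $\Aut(\cB)$ there are only finitely many subnets of index at most $d$. Thus, up to equivalence and conjugation, there are only finitely many proper actions on $\cB$ of hypergroups of weight at most $d$.
\item Let $K$ be as in (1) and let $\cU$ be a neighbourhood of the identity in $\Aut(\cB)$. There is $\varepsilon>0$ such that every subnet $\cC\subset\cB$ with
\[
\|v-e_\cC v\|\leq\varepsilon\|v\|\quad\text{for all $K$-invariant $v$ of energy at most }M
\]
equals $\alpha(\cB^L)$ for some $\alpha\in\cU$ and some subhypergroup $L\subset K$. If $\cU$ is small enough, $L$ is unique.
\end{enumerate}
\end{thm}

In (3) nothing is assumed about the index of $\cC$. So having finite index is an open condition, and the only small deformations of a generalized orbifold are its conjugates. Part (2) has the following consequence.

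\begin{cor}
A finitely generated conformal net with finite automorphism group, such as the moonshine net, has only finitely many subnets of index at most $d$.
\end{cor}

The linear dependence of $M$ on $N$ is optimal (Example \ref{ex:Lattice}). Theorem \ref{thm:Bischoff} holds for all M\"obius covariant nets, but in that generality (2) is false (Example \ref{ex:Moebius}). We do not remove the hypothesis of finite generation for diffeomorphism covariant nets.

The proof of (1) compares two expansions of a four-point function. In the direct channel we use Zamolodchikov's elliptic variable \cite{Za87}, with the positivity found by Maldacena, Simmons-Duffin and Zhiboedov \cite{MSZ17}. In the crossed channel, finite index confines the conformal weights to finitely many classes modulo $\ZZ$. We apply a functional with double zeros on these classes, a device taken from the work of Viazovska \cite{Vi17} and Maz\'a\v c \cite{Ma17}. For (2) and (3) we combine Kato's parallel transport \cite{Ka50} with an operator algebraic form of the Kirillov--Ostrik projection onto local modules \cite{KO02}.

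\subsection*{The structure of this article}
Section \ref{sec:Pre} contains preliminaries. In Section \ref{sec:Four} we prove a vanishing lemma for four-point functions, and in Section \ref{sec:Gen} we deduce the bound on generators. In Section \ref{sec:Rig} we prove rigidity and finiteness and give examples. Appendix \ref{app:Pillow} derives the elliptic expansion.

\section{Preliminaries}\label{sec:Pre}
\subsection{Conformal Nets and Vertex Operator Algebras}
Let $\cB\neq\CC$ be a conformal net on $\Hil$ with vacuum $\Omega$ and M\"obius representation $U$. Inner products are linear in the second variable. For a subnet $\A$ we put $\Hil_\A=e_\A\Hil$, and we denote by $E_\A$ the conditional expectations given by $E_\A(x)\Omega=e_\A x\Omega$. Let $V_n=\ker(L_0-n)$ and $V=\bigoplus_nV_n$.

By the work of Henriques and Tener \cite{HT25,HT26}, $V$ is a simple unitary vertex operator algebra which is strongly local, and $\cB$ is its net in the sense of \cite{CKLW18}. We write $\nu$ for the conformal vector and $\Theta$ for the PCT operator. We use the following facts from \cite{CKLW18}.
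\begin{itemize}
\item If $a\in V_{h_a}$ and $Y(a,z)=\sum a_nz^{-n-h_a}$, then the smeared field $a(f)=\sum\hat f_na_n$ preserves the smooth vectors of $L_0$. Its closure is affiliated with $\cB(I)$ if $\supp f\subset I$.
\item A quasi-primary $a$ is \textbf{Hermitian} if $a(f)$ is symmetric for real $f$. As a Virasoro module, $V$ is generated by Hermitian primary vectors.
\item The map $\A\mapsto V_\A=V\cap\Hil_\A$ is a bijection from subnets onto unitary subalgebras, and $\A$ is the net of $V_\A$.
\end{itemize}
We call $\A$ \textbf{full} if $\nu\in V_\A$, that is, if $\A$ contains the Virasoro subnet.

We write $\A_n\to\A$ if $e_{\A_n}\to e_\A$ strongly. The $V_n$ are finite dimensional, and being a unitary subalgebra is a closed condition. Hence the space of subnets is compact and metrizable. The group $\Aut(\cB)$ of vacuum preserving automorphisms is closed in $\prod_n\mathsf U(V_n)$, so it is compact, and it acts continuously on this space.

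\begin{lem}\label{lem:Products}
Let $\cC$ be a full subnet, $W\subset V$ a $V_\cC$-submodule and $F\subset V$ a subset. If $Y(a,z)b\in W((z))$ for all $a,b\in F$, then the same holds for all $a,b$ in the $V_\cC$-submodule generated by $F$.
\end{lem}
\begin{proof}
Let $Y(a,z)b\in W((z))$ and $v\in V_\cC$. By locality, $(z-w)^kY(a,z)Y(v,w)b$ has coefficients in $W$ for some $k$. Since $z-w$ is invertible on $(V/W)((z))((w))$, so has $Y(a,z)Y(v,w)b$. This treats the second argument. Skew symmetry exchanges the two arguments, because $L_{-1}W\subset W$.
\end{proof}

\subsection{Finite Index Subnets}
The index $[\cB:\A]$ is the least $\delta$ such that $\delta E_\A(x)\geq x$ for all positive $x\in\cB(I)$ \cite{PP86,Lo89}. Suppose that it is finite. Then $\A$ is full \cite[Proposition 6.2]{KL04}, and $\Hil$ is a self-conjugate representation of $\A$ of statistical dimension $[\cB:\A]$ \cite{LR95}. The commutant $\A(I')'$ on $\Hil$ is the basic construction $\langle\cB(I),e_\A\rangle$, and the pull-down lemma \cite{PP86,ILP98} says that
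\begin{equation}\label{eq:Pull}
\A(I')'e_\A=\cB(I)e_\A .
\end{equation}

\begin{defi}
Let $\cC\subset\A$ be full subnets with $[\cB:\A]<\infty$. A nonzero closed $\cC$-invariant subspace $X\subset\Hil$, with projection $e_X$, is \textbf{flat} if $e_Xpe_X=E_\cC(p)e_X$ for all intervals $I$ and all $p\in\A(I)$.
\end{defi}

\begin{lem}\label{lem:Flat}
Let $X$ be flat.
\begin{enumerate}
\item For every $I$ there is $u\in\cB(I)$ with $E_\cC(u^*u)=1$ and $ue_\cC u^*=e_X$.
\item The closed span $[\A X]$ of $\A(I)X$ does not depend on $I$, so it is a subrepresentation of $\A$. If $X'\supset X$ is flat and $[\A X']=[\A X]$, then $X'=X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\cC(I')$ is a type III factor, there is a unitary $v\colon\Hil_\cC\to X$ intertwining $\cC(I')$. By flatness, $p\xi\mapsto pv\xi$, for $p\in\A(I')$ and $\xi\in\Hil_\cC$, extends to an isometry $\tilde v\colon\Hil_\A\to\Hil$ intertwining $\A(I')$. By \eqref{eq:Pull} we have $\tilde ve_\A=ue_\A$ with $u\in\cB(I)$. Then $ue_\cC=ve_\cC$, which gives both identities.

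(2) We have $X=u\Hil_\cC$. So the closed span of $\A(J)X$ is $u\Hil_\A$ for every interval $J\subset I'$, which gives the first claim. By flatness of $X'$, the space $X'\ominus X$ is orthogonal to $[\A X]$, which gives the second.
\end{proof}

Taking $\cC=\A$ and $X=\Hil$ we obtain $u\in\cB(I)$ with $E_\A(u^*u)=1$ and $ue_\A u^*=1$. We call such a $u$ a \textbf{basis} for $\A$. It is a Pimsner--Popa basis with one element, so $x=uE_\A(u^*x)$ for $x\in\cB(I)$ and $uu^*=[\cB:\A]$.

\subsection{Connes Fusion}\label{sec:Fusion}
Every representation of a conformal net $\cC$ carries a canonical representation $U$ of the universal cover of the M\"obius group, which commutes with intertwiners and has $L_0\geq0$ \cite{We06}. The operator $m=e^{2\pi iL_0}$ is a scalar on every irreducible subrepresentation. The space $\ker L_0$ consists of the invariant vectors, and its dimension is the multiplicity of the vacuum representation.

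An \textbf{embedding} $\iota\colon\cC\to\cB$ is the homomorphism of nets induced by an isometric homomorphism $j\colon V_\cC\to V$ which preserves the conformal vectors and PCT operators. Thus $\iota(x)j=jx$. We write $\Hil_\iota$ for $\Hil$ regarded as a representation of $\cC$ through $\iota$. Its canonical M\"obius representation is that of $\cB$. We write $\iota_n\to\iota$ if $j_n\to j$ strongly.

Let $\iota_1,\iota_2$ be embeddings of $\cC$ and let $\cK=\Hil_{\iota_1}\boxtimes\Hil_{\iota_2}$ be the Connes fusion. We denote by $\tJ\subset\RR$ an open interval of length less than $2\pi$ and by $J$ its image in the circle. For $y\in\cB(J)$ the vector $y\Omega\in\Hil_{\iota_2}$ is $\cC(J')$-bounded. So it gives a bounded operator $R(y,\tJ)\colon\Hil\to\cK$, $\xi\mapsto\xi\boxtimes y\Omega$. By \cite[Sections 2 and 3]{Gui21} these operators have the following properties.
\begin{itemize}
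\item[(F1)] $R(y,\tJ)^*R(y',\tJ)=\iota_1\iota_2^{-1}E_{\iota_2(\cC)}(y^*y')$.
\item[(F2)] $R(y,\tJ)$ does not change if $\tJ$ is enlarged. For each $\tJ$ the ranges of the $R(y,\tJ)$ are total in $\cK$.
\item[(F3)] $U(g)R(y,\tJ)=R(U(g)yU(g)^*,g\tJ)U(g)$ for all $g$ in the universal cover.
\item[(F4)] If $S_1,S_2$ are self-intertwiners of $\Hil_{\iota_1},\Hil_{\iota_2}$ and $S_2y\Omega=y'\Omega$ with $y'\in\cB(J)$, then $(S_1\boxtimes S_2)R(y,\tJ)=R(y',\tJ)S_1$.
\end{itemize}
By Stinespring's construction, $\sigma_{\tJ}(x)R(y,\tJ)=R(xy,\tJ)$ defines a normal representation $\sigma_{\tJ}$ of $\cB(J)$ on $\cK$. By (F2) these representations are compatible with inclusions of the $\tJ$. In particular, $\sigma_{\tJ_1}$ and $\sigma_{\tJ_2}$ commute if $\tJ_1,\tJ_2$ are disjoint and lie in an interval of length less than $2\pi$. In general $\sigma_{\tJ+2\pi}\neq\sigma_{\tJ}$.

If $\cC$ is a full subnet and both embeddings are the inclusion, we write $\cK=\Hil\boxtimes_\cC\Hil$.

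\section{Four-Point Functions}\label{sec:Four}
In this section $a,b$ are Hermitian primary vectors, $h=h_a+h_b$, and $T$ is a bounded operator on $\Hil$ which commutes with the Virasoro subnet.

\subsection{The Direct Channel}
Let $\psi_n\in V_n$ be the homogeneous components of $Y(a,1)Y(b,-1)\Omega:=e^{-L_{-1}}Y(a,2)b$, and put
\[
F_T(\rho)=\sum_{n\geq0}\langle\psi_n,T\psi_n\rangle\rho^n .
\]
For $T=1$ and $\rho=s^2$ this is the four-point function of $V$ at the points $\pm s^{-1},\pm s$. So $F_1$ is rational, with finite poles at most at $\pm1$, and every $F_T$ converges for $|\rho|<1$. If $T\geq0$, then $F_T=0$ if and only if $TY(a,z)b=0$.

Let
\[
\kappa(q)=4q\prod_{n\geq1}\Bigl(\frac{1+q^{4n}}{1+q^{4n-2}}\Bigr)^4
\]
be the elliptic modulus with nome $q^2$. It is a covering map from the punctured unit disc onto $\CC\setminus\{0,\pm1\}$, and it maps $(0,1)$ increasingly onto itself. The following is the expansion of \cite{Za87,MSZ17}. We prove it in Appendix \ref{app:Pillow}.

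\begin{prop}\label{prop:Pillow}
There are universal holomorphic functions $\lambda_1,\lambda_2$ on the unit disc, without zeros and positive on $[0,1)$, and vectors $\chi_n\in V_n$ depending only on $a,b$, such that $\Sigma_T(q)=\sum_n\langle\chi_n,T\chi_n\rangle q^n$ converges for $|q|<1$ and, near $q=0$,
\[
F_T(\kappa(q))=\lambda_1(q)^h\lambda_2(q)^c\,\Sigma_T(q).
\]
\end{prop}

Hence $F_T$ can be continued analytically along every path in $\CC\setminus\{0,\pm1\}$. On the upper half plane the function $-\tan^2(t/4)$ omits $0$ and $\pm1$. It therefore equals $\kappa(q(t))$ for a holomorphic map $q(t)$ into the punctured disc, which we choose with $q(iy)\in(0,1)$ for $y>0$. Then $q(iy)$ increases to $1$ as $y\to\infty$. For $\im t>0$ we define
\begin{equation}\label{eq:Phi}
\Phi_T(t)=\sin(t/2)^{-2h}\,\lambda_1(q(t))^h\,\lambda_2(q(t))^c\,\Sigma_T(q(t)).
\end{equation}
This is the analytic continuation of $\sin(t/2)^{-2h}F_T(-\tan^2(t/4))$ from small $t$.

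If $Q$ is a polynomial and $|Q(\zeta)|^2=\sum_k\mu_k\zeta^k$ for $|\zeta|=1$, we put
\[
\Phi^Q_T(t)=\sum_k\mu_k\Phi_T(t+2\pi k).
\]

\begin{lem}[Vanishing lemma]\label{lem:Vanishing}
For every integer $r\geq1$ there is a constant $\gamma_r\geq2$ with the following property. Let $h_a,h_b\leq n$ with $n\geq1$, and let $T\geq0$ vanish on $V_{\leq\gamma_r(n+c)}$. Suppose that $\Phi_T$ is bounded on $\{\im t\geq1\}$. Suppose also that
\[
(-1)^h\,\Phi^Q_T(iy)\leq0\qquad(y\geq1)
\]
for a monic polynomial $Q$ of degree at most $r$ whose roots lie on the unit circle. Then $TY(a,z)b=0$.
\end{lem}
\begin{proof}
Put $\Phi=(-1)^h\Phi_T$. By \eqref{eq:Phi} we have $\Phi(iy)\geq0$. Since $Q$ is monic, there is $s\in[1,2]$ with $|Q(e^{-2\pi is})|\geq1$. Since its roots have modulus one, $\sum|\mu_k|\leq4^r$. Let
\[
I_k=\int_1^\infty e^{-sy}\,\Phi(iy+2\pi k)\,dy ,
\]
and let $B$ be the maximum of $|\Phi|$ on the segment $[i-2\pi r,i+2\pi r]$. Cauchy's theorem for $e^{ist}\Phi(t)$ on a vertical half strip gives $|I_k-e^{-2\pi iks}I_0|\leq2\pi rB$ for $|k|\leq r$. By hypothesis $\sum\mu_kI_k\leq0$. Therefore
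\begin{equation}\label{eq:Key}
I_0\leq|Q(e^{-2\pi is})|^2I_0\leq2\pi r\,4^rB .
\end{equation}

Let $q_0<1$ be the maximum of $|q(t)|$ on the segment, and choose $y_1>1$ with $q_1:=q(iy_1)>q_0$. These numbers depend only on $r$. On the segment and on $[iy_1,i(y_1+1)]$, the factor in front of $\Sigma_T$ in \eqref{eq:Phi} has modulus between $C^{-(n+c)}$ and $C^{n+c}$, where $C\geq1$ depends only on $r$. The series $\Sigma_T$ has non-negative coefficients, which vanish up to order $\gamma_r(n+c)$. Hence
\[
I_0\geq e^{-2(y_1+1)}C^{-(n+c)}\Sigma_T(q_1),\qquad
B\leq C^{n+c}(q_0/q_1)^{\gamma_r(n+c)}\Sigma_T(q_1).
\]
If $\gamma_r$ is large enough in terms of $r$, then \eqref{eq:Key} forces $\Sigma_T(q_1)=0$. So $\Sigma_T=0$ and $F_T=0$.
\end{proof}

\subsection{The Crossed Channel}
Let $\cC$ be a full subnet and $\cK=\Hil\boxtimes_\cC\Hil$. We fix $\tJ=(\pi/2,3\pi/2)$ and abbreviate $R(y)=R(y,\tJ)$. Suppose that $T$ maps every $\cB(I)\Omega$ into itself. For $x\in\cB(I)$ we then define $T(x)\in\cB(I)$ by $T(x)\Omega=Tx\Omega$.

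Let $X\subset\Hil$ be a closed $\cC$-invariant subspace. We say that a bounded operator $S$ on $X\boxtimes_\cC\Hil\subset\cK$ \textbf{represents} $T$ if
\begin{equation}\label{eq:Represents}
\langle R(y)\xi,SR(y')\xi'\rangle=\langle\xi,T(y^*y')\xi'\rangle
\qquad(y,y'\in\cB(J),\ \xi,\xi'\in X).
\end{equation}
For instance, $S=1$ represents $e_\cC$ by (F1). Every such $S$ commutes with the rotations. Indeed, if $y,y'$ are localized in a relatively compact subinterval of $J$, then the right side of \eqref{eq:Represents} is invariant under small rotations, and we can apply (F2) and (F3).

\begin{lem}\label{lem:Crossed}
There are vectors $\Psi^a_\cC\in\cK$, one for each Hermitian primary $a$, with the following property. If $a,b\in X$ and $S$ represents $T$, then $\Psi^a_\cC,\Psi^b_\cC\in X\boxtimes_\cC\Hil$ and
\[
\Phi_T(t+i)=\langle\Psi^a_\cC,e^{itL_0}S\Psi^b_\cC\rangle\qquad(\im t\geq0).
\]
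In particular, $\Phi_T$ is bounded on $\{\im t\geq1\}$, and for every polynomial $Q$
\begin{equation}\label{eq:PhiQ}
\Phi^Q_T(t+i)=\langle Q(m)\Psi^a_\cC,e^{itL_0}SQ(m)\Psi^b_\cC\rangle .
\end{equation}
\end{lem}
\begin{proof}
\emph{Smeared vectors.} Let $f,f'$ be real test functions supported near the angle $0$, and let $g,g'$ be real test functions supported near $\pi$. The operator $T(y^*y')\in\cB(J)$ commutes with the closure of $b(f')$. So \eqref{eq:Represents} gives
\begin{equation}\label{eq:Bounded}
\langle R(y)a(f)\Omega,SR(y')b(f')\Omega\rangle=\langle b(f')a(f)\Omega,Ty^*y'\Omega\rangle .
\end{equation}
Let $Z$ be the closure of $a(g)$, and let $p_l$ be the spectral projection of $|Z|$ for $[0,l]$. Since $\Omega$ lies in the domain of $Z^*Z$, the case $S=1$, $T=e_\cC$ of \eqref{eq:Bounded} shows that the vectors $R(Zp_l)a(f)\Omega$ are bounded. Hence $R(1)a(f)\Omega$ lies in the domain of the closed operator $\sigma_{\tJ}(Z)$, and the limit
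\[
\Psi^a(f,g)=\lim_lR(Zp_l)a(f)\Omega
\]
exists. It lies in $X\boxtimes_\cC\Hil$ if $a\in X$. We pass to the limit in \eqref{eq:Bounded}, first in $y'$ and then in $y$, and use (F3). For small real $t$ this gives
\begin{equation}\label{eq:Smeared}
\langle\Psi^a(f,g),e^{itL_0}S\Psi^b(f',g')\rangle=\langle\Omega,a(f)b(f'_t)\,T\,a(g)b(g'_t)\Omega\rangle ,
\end{equation}
where the subscript $t$ denotes rotation by $t$.

\emph{Analytic continuation.} The distribution on the right of \eqref{eq:Smeared} is the boundary value, from $|z_1|>|z_2|>|z_3|>|z_4|$, of
\[
w(z)=(z_1z_3)^{h_a}(z_2z_4)^{h_b}\langle\Omega,Y(a,z_1)Y(b,z_2)\,T\,Y(a,z_3)Y(b,z_4)\Omega\rangle .
\]
Put $z_{kl}=z_k-z_l$ and $\eta=z_{12}z_{34}/(z_{13}z_{24})$. By M\"obius covariance,
\[
w(z)=(z_1z_3)^{h_a}(z_2z_4)^{h_b}z_{13}^{-2h_a}z_{24}^{-2h_b}\,G(\eta)
\]
for a function $G$ which is meromorphic near $0$. Since $a$ and $b$ are Hermitian, we have $w(s^{-1},-s^{-1},s,-s)=F_T(s^2)$. Thus
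\[
G(\eta)=(-\eta/4)^{-h}F_T(\rho),\qquad\eta=-4\rho/(1-\rho)^2 .
\]
The map $\rho\mapsto\eta$ is a covering of $\CC\setminus\{0,1\}$ by $\CC\setminus\{0,\pm1\}$. So $G$ can be continued along every path in $\CC\setminus\{0,1\}$.

Let $\theta_1,\theta_2$ be near $0$ and $\theta_3,\theta_4$ near $\pi$. For $\im t>0$ the points $e^{i\theta_1},e^{i(\theta_2+t)},e^{i\theta_3},e^{i(\theta_4+t)}$ are distinct. Evaluating $w$ at them and continuing from small $t$, we obtain a function $W(\theta,t)$ which is jointly continuous, and holomorphic in $t$ on the upper half plane. At $\theta=(0,0,\pi,\pi)$ we have $\eta=\sin^2(t/2)$, $\rho=-\tan^2(t/4)$ and $W(\theta,t)=\Phi_T(t)$.

Near $z=(1,1,-1,-1)$ the function $w$ is $z_{12}^{-h}z_{34}^{-h}$ times a holomorphic function. The prescription $|z_1|>|z_2|$, $|z_3|>|z_4|$ for its boundary value is the one given by $\im t\downarrow0$. Therefore the left side of \eqref{eq:Smeared} and
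\[
\int f(\theta_1)f'(\theta_2)g(\theta_3)g'(\theta_4)\,W(\theta,t)\,\frac{d^4\theta}{(2\pi)^4}
\]
have the same boundary values for small real $t$. Both are holomorphic for $\im t>0$, so they coincide there.

\emph{Point limit.} Let $f_k,g_k$ be non-negative approximate delta functions at $0$ and $\pi$. For $S=1$ the identity just proved shows that $\langle\Psi^a(f_k,g_k),e^{-L_0}\Psi^a(f_l,g_l)\rangle$ converges as $k,l\to\infty$. So $e^{-L_0/2}\Psi^a(f_k,g_k)$ is a Cauchy sequence, and we let $\Psi^a_\cC$ be its limit. The identity for general $S$ now gives the lemma.
\end{proof}

\section{Generators of Generalized Orbifolds}\label{sec:Gen}
Let $\A\subset\cB$ have index at most $d$, and put $r=\lfloor d^2\rfloor$. The representation $\Hil\boxtimes_\A\Hil$ has dimension at most $d^2$, so it has at most $r$ irreducible summands. Hence there is a monic polynomial $Q$ of degree at most $r$, with roots on the unit circle, such that
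\begin{equation}\label{eq:Q}
Q(m)=0\quad\text{on }\Hil\boxtimes_\A\Hil .
\end{equation}
For real $n\geq1$ we write $n^+=\gamma_r(n+c)$. Let $\cC\subset\A$ be a full subnet, and let $X_n$ be the closure of the $V_\cC$-submodule generated by $V_{\leq n}$. This submodule is also generated by the Hermitian primary vectors of weight at most $n$.

\begin{prop}\label{prop:Flat}
Suppose that $V_\cC\supset(V_\A)_{\leq n^+}$. Then $Q(m)\Psi^a_\cC=0$ for all Hermitian primary $a\in V_{\leq n}$, and $X_n$ is flat.
\end{prop}
\begin{proof}
The projection $T=e_\A-e_\cC$ vanishes on $V_{\leq n^+}$. Let $a,b\in V_{\leq n}$ be Hermitian primary vectors. We apply Lemma \ref{lem:Crossed} with $S=1$, once to $\A$ and once to $\cC$. It shows that $\Phi_T$ is bounded on $\{\im t\geq1\}$ and, by \eqref{eq:Q}, that
\begin{equation}\label{eq:Difference}
\Phi^Q_T(t+i)=-\langle Q(m)\Psi^a_\cC,e^{itL_0}Q(m)\Psi^b_\cC\rangle .
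\end{equation}
First let $b=a$. Then $h$ is even, and \eqref{eq:Difference} is non-positive for $t\in i[0,\infty)$. Lemma \ref{lem:Vanishing} gives $\Phi_T=0$, and so $Q(m)\Psi^a_\cC=0$. Consequently \eqref{eq:Difference} vanishes for all $a$ and $b$, and Lemma \ref{lem:Vanishing} gives $TY(a,z)b=0$. By Lemma \ref{lem:Products} we have $TY(v,z)v'=0$ for all $v,v'\in X_n\cap V$.

Now let $p\in\A(I)$, let $v,v'\in X_n\cap V$ be Hermitian quasi-primary vectors, and let $f,f'$ be real and supported in $I'$. Then
\[
\langle v(f)\Omega,(p-E_\cC(p))v'(f')\Omega\rangle=\langle v'(f')v(f)\Omega,Tp\Omega\rangle=0 .
\]
The space $X_n$ is invariant under $U$ and $\Theta$, so the vectors $v(f)\Omega$ are total in it. Thus $X_n$ is flat.
\end{proof}

\begin{prop}\label{prop:Closed}
Suppose that $V_\cC\supset(V_\A)_{\leq n^{++}}$. Then $Y(v,z)v'$ has coefficients in $X_{n^+}$ for all $v,v'\in X_n\cap V$.
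\end{prop}
\begin{proof}
By Proposition \ref{prop:Flat} both $X_n$ and $X_{n^+}$ are flat. Put $T=1-e_{X_{n^+}}$. If $u'\in\cB(I)$ is the element of Lemma \ref{lem:Flat} for $X_{n^+}$, then $Tx\Omega=T(x)\Omega$ with $T(x)=x-u'E_\cC(u'^*x)$. The map $x\mapsto T(x)$ is right $\cC(I)$-linear by this formula, and left $\cC(I)$-linear because $T$ commutes with $\cC(I)$.

We claim that a bounded operator on $X_n\boxtimes_\cC\Hil$ represents $T$. Let $u\in\cB(J')$ be the element of Lemma \ref{lem:Flat} for $X_n$, so that $u\,\cC(J')\Omega$ is dense in $X_n$. For $x,x'\in\cC(J')$ and $y,y'\in\cB(J)$, locality and $T=T^*$ give
\[
\langle ux\Omega,T(y^*y')ux'\Omega\rangle
=\langle T(x'^*u^*ux)\Omega,y^*y'\Omega\rangle
=\langle T(u^*u)\,xy\Omega,x'y'\Omega\rangle .
\]
The same computation with $e_\cC$ in place of $T$ gives $\langle R(y)ux\Omega,R(y')ux'\Omega\rangle=\langle xy\Omega,x'y'\Omega\rangle$. So the right side of \eqref{eq:Represents} defines a sesquilinear form of norm at most $\|T(u^*u)\|$. This proves the claim.

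Let $a,b\in V_{\leq n}$ be Hermitian primary vectors. By Lemma \ref{lem:Crossed} and Proposition \ref{prop:Flat}, the function $\Phi_T$ is bounded on $\{\im t\geq1\}$ and $\Phi_T^Q=0$ there. Since $T\geq0$ vanishes on $V_{\leq n^+}$, Lemma \ref{lem:Vanishing} gives $TY(a,z)b=0$. We conclude by Lemma \ref{lem:Products}.
\end{proof}

\begin{thm}\label{thm:Noether}
Let $\ell=\lfloor d\rfloor$, $r=\lfloor d^2\rfloor$ and $\beta(d)=(\gamma_r+1)^{\ell+1}$. If $\cB$ is generated in energy at most $N$, then every subnet $\A$ of index at most $d$ is generated in energy at most $\beta(d)(N+c)$.
\end{thm}
\begin{proof}
Put $n_0=N$ and $n_{l+1}=n_l^+$. Then $2\leq n_{\ell+1}\leq\beta(d)(N+c)$. Let $\cC$ be the subnet generated by $(V_\A)_{\leq n_{\ell+1}}$. It is full, and $X_{n_0}\subset\dots\subset X_{n_\ell}$ are flat by Proposition \ref{prop:Flat}.

As a representation of $\A$, the space $\Hil$ has at most $\ell$ irreducible summands. So two consecutive ones among the $\ell+1$ nonzero subrepresentations $[\A X_{n_l}]$ coincide. By Lemma \ref{lem:Flat} we get $X_{n_l}=X_{n_{l+1}}$ for some $l<\ell$. By Proposition \ref{prop:Closed}, $X_{n_l}\cap V$ is then a unitary subalgebra. It contains $V_{\leq N}$, so $X_{n_l}=\Hil$. Flatness of $\Hil$ means that $p=E_\cC(p)$ for all $p\in\A(I)$, that is, $\cC=\A$.
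\end{proof}

Together with Theorem \ref{thm:Bischoff} this proves Theorem \ref{thm:Main}(1).

\section{Rigidity and Finiteness}\label{sec:Rig}
\subsection{Nearby Subnets Contain an Isomorphic Copy}
\begin{prop}\label{prop:Copy}
Let $\A\subset\cB$ be a full, finitely generated subnet and let $\cC_n\to\A$. Then for all large $n$ there is an embedding $\iota_n\colon\A\to\cB$ with $\iota_n(\A)\subset\cC_n$.
\end{prop}
\begin{proof}
The vector $\nu-e_{\cC_n}\nu$ is the conformal vector of the coset of $V_{\cC_n}$ \cite[Section 5]{CKLW18}. Its central charge $2\|\nu-e_{\cC_n}\nu\|^2$ tends to $0$, and it is either $0$ or at least $1/2$ \cite{FQS86}. So $\cC_n$ is full for large $n$.

\emph{An algebraic parameter space.} Choose $M\geq2$ such that $W^\infty=(V_\A)_{\leq M}$ generates $V_\A$. Consider the graded $\Theta$-invariant subspaces $W\subset V_{\leq M}$ which contain $\nu$ and have the same graded dimension as $W^\infty$. Identified with their orthogonal projections, they form a real algebraic set. Each $W$ generates a unitary subalgebra $\langle W\rangle$, and $\langle W\rangle_k$ is spanned by countably many vectors which depend polynomially on $W$. Hence the sets
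\[
\mathcal Y_l=\{W:\dim\langle W\rangle_k\leq\dim(V_\A)_k\text{ for all }k\leq l\}
\]
form a decreasing sequence of real algebraic sets. By Hilbert's basis theorem they are equal to a fixed set $\mathcal Y$ from some $l_0\geq M$ on.

For large $n$ we have $\dim(V_{\cC_n})_k=\dim(V_\A)_k$ for all $k\leq l_0$. So $W^n=(V_{\cC_n})_{\leq M}$ lies in $\mathcal Y$, and $W^n\to W^\infty$. A real algebraic set has finitely many connected components. Two points in the same component are joined by a semialgebraic path, and hence, after Puiseux reparametrization, by finitely many real analytic arcs defined on closed intervals \cite[Chapters 2 and 8]{BCR98}. It therefore suffices to consider an analytic arc $W(t)$ in $\mathcal Y$, $t\in[0,1]$, with $\langle W(0)\rangle\cong V_\A$, and to show that $\langle W(1)\rangle\cong V_\A$ as unitary vertex operator algebras.

\emph{Parallel transport.} Fix $k$, and choose among the spanning vectors a basis of $\langle W(0)\rangle_k$. Outside a finite set of parameters these vectors remain independent, so they span $\langle W(t)\rangle_k$ by the definition of $\mathcal Y$. Dividing their wedge product by the appropriate powers of $t-t_0$ at the exceptional parameters $t_0$, we extend $\langle W(t)\rangle_k$ to an analytic family of subspaces $\tilde W(t)_k$. The sum $\tilde W(t)=\bigoplus_k\tilde W(t)_k$ equals $\langle W(t)\rangle$ outside a countable set. By continuity it is a unitary subalgebra with $\tilde W(t)_{\leq M}=W(t)$ for all $t$.

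Call a homogeneous section $v(t)\in\tilde W(t)$ parallel if $\dot v(t)\perp\tilde W(t)$. This is a linear differential equation, and its solutions define unitaries $\tilde W(0)\to\tilde W(t)$ which fix $\Omega$ and $\nu$ and commute with $\Theta$. The orthogonal complement of $\tilde W(t)$ is a $\tilde W(t)$-submodule. Together with skew symmetry this shows, for parallel $v$ and $w$, that
\[
\tfrac{d}{dt}\,v_{(k)}w=\dot v_{(k)}w+v_{(k)}\dot w\perp\tilde W(t).
\]
So $v_{(k)}w$ is parallel, and the unitaries are isomorphisms of vertex operator algebras. In particular, $\tilde W(1)\cong V_\A$ is generated by $\tilde W(1)_{\leq M}=W(1)$, so it equals $\langle W(1)\rangle$.
\end{proof}

\subsection{Nearby Embeddings Are Conjugate}
The net $\A$ may have continuous families of sectors, so nearby embeddings could a priori give inequivalent representations. We exclude this by means of a subspace of the fusion product on which the spectrum of $L_0$ is integral.

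\begin{lem}\label{lem:Local}
Let $\cK=\Hil_{\iota_1}\boxtimes\Hil_{\iota_2}$ be as in Section \ref{sec:Fusion}, and suppose that $\iota_2(\cC)$ has finite index $\delta$. Let $u\in\cB(J)$ be a basis for $\iota_2(\cC)$. Then
\[
P=\delta^{-1}\sigma_{\tJ}(u)\,\sigma_{\tJ+2\pi}(u^*)
\]
is a projection which commutes with the rotations. It satisfies $mP=P$ and $\ker L_0\subset P\cK$.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_{\tJ}$, $\sigma'=\sigma_{\tJ+2\pi}$ and $E=E_{\iota_2(\cC)}$. By (F2) the operator $R(1)=R(1,\tJ)$ does not depend on $\tJ$. If the closure of $\tJ_0$ lies strictly between the closures of $\tJ$ and $\tJ+2\pi$, then $\sigma_{\tJ_0}$ commutes with both $\sigma$ and $\sigma'$. For $p\in\cC(J)$, (F1) gives
\[
\sigma(\iota_2(p))R(1)=R(1)\iota_1(p)=\sigma'(\iota_2(p))R(1).
\]
Since $\sigma_{\tJ_0}(\cB(J_0))R(1)\Hil$ is total, $\sigma$ and $\sigma'$ agree on $\iota_2(\cC(J))$.

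Any other basis in $\cB(J)$ has the form $uv$ with $v\in\iota_2(\cC(J))$ unitary. So $P$ does not depend on $u$. A basis in a smaller interval is also a basis in a larger one, so $P$ does not depend on $\tJ$ either. It follows that $P$ commutes with the rotations. It also follows that $P$ commutes with every $\sigma_{\tJ_0}$, because we may place $\tJ$ and $\tJ+2\pi$ on the two sides of $\tJ_0$.

For $x\in\cB(J)$ we have $xu=uE(u^*xu)$ and $u^*x=E(u^*xu)u^*$. Hence
\[
\sigma(x)P=P\sigma'(x)=\sigma'(x)P .
\]
Thus $P^*P=\delta^{-1}\sigma'(uu^*)P=P$, and $P$ is a projection. The vectors $\sigma(x)PR(1)\xi$ are total in its range. By (F3) we have $m\sigma(x)=\sigma'(x)m$ and $mR(1)=R(1)$, so $m$ fixes these vectors.

Finally, let $\zeta\in\ker L_0$ be a unit vector. The normal state $\langle\zeta,\sigma(\,\cdot\,)\zeta\rangle$ is invariant under the dilations of $J$, which act ergodically on $\cB(J)$. So it is the vacuum state, and $x\Omega\mapsto\sigma(x)\zeta$ extends to an isometry $\Hil\to\cK$. This isometry does not change if $\tJ$ is enlarged, so it does not depend on $\tJ$. Hence $\sigma'(u^*)\zeta=\sigma(u^*)\zeta$ and $P\zeta=\zeta$.
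\end{proof}

\begin{prop}\label{prop:Embeddings}
Let $\iota_n\to\iota$ be embeddings of $\cC$ into $\cB$, and suppose that $\iota(\cC)$ has finite index. Then for all large $n$ there is $\alpha_n\in\Aut(\cB)$ with $\iota_n=\alpha_n\circ\iota$.
\end{prop}
\begin{proof}
\emph{The representations are equivalent.} Let $\cK_n=\Hil_{\iota_n}\boxtimes\Hil_\iota$ and $\cK=\Hil_\iota\boxtimes\Hil_\iota$, with operators $R_n,P_n$ and $R,P$. Let $\mathcal S$ be the space of bounded sequences $(\zeta_n)$ with $\zeta_n\in\cK_n$, modulo null sequences, with the norm $\limsup\|\zeta_n\|$.

Put $E=E_{\iota(\cC)}$. For $y\in\cB(J)$ the bounded sequence $\iota_n\iota^{-1}E(y)$ converges to $E(y)$ on the separating vector $\Omega$, and hence strongly. By (F1) there is therefore a linear isometry
\[
\Lambda\colon\cK\to\mathcal S,\qquad\Lambda R(y,\tJ)\xi=(R_n(y,\tJ)\xi)_n .
\]
If $\Lambda\zeta=(\zeta_n)$ and $\Lambda\zeta'=(\zeta'_n)$, then $\langle\zeta_n,\zeta'_n\rangle\to\langle\zeta,\zeta'\rangle$. By (F2), $\Lambda$ does not depend on $\tJ$. So it intertwines all the representations $\sigma_{\tJ}$, and hence $P$ with $(P_n)$. By (F3) it intertwines the rotations.

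Let $Z\subset\Hil_\iota$ be an irreducible subrepresentation. By \eqref{eq:Pull} its projection $e_Z$ preserves $\cB(J)\Omega$. So by (F4), $\Lambda$ also intertwines the projections $1\boxtimes e_Z$.

Let $\zeta\in\Hil_\iota\boxtimes Z$ with $L_0\zeta=0$. By Lemma \ref{lem:Local} we can write $\Lambda\zeta=(\zeta_n)$ with $\zeta_n\in P_n\cK_n$. For each $t$ we have $e^{itL_0}\zeta_n-\zeta_n\to0$. Since $mP_n=P_n$, the vectors
\[
\zeta_n^0=(1\boxtimes e_Z)\,\frac1{2\pi}\int_0^{2\pi}e^{itL_0}\zeta_n\,dt
\]
lie in $\ker L_0$, and $\Lambda\zeta=(\zeta^0_n)$ by dominated convergence. We apply this to an orthonormal basis of the finite dimensional space $\ker L_0\cap(\Hil_\iota\boxtimes Z)$. It follows that, for large $n$, the vacuum occurs in $\Hil_{\iota_n}\boxtimes Z$ at least as often as in $\Hil_\iota\boxtimes Z$.

The representation $Z$ has finite dimension. By Frobenius reciprocity, its conjugate occurs in $\Hil_{\iota_n}$ at least as often as in $\Hil_\iota$. Since $\Hil_\iota$ is self-conjugate and has finitely many summands, there is an isometric intertwiner $\Hil_\iota\to\Hil_{\iota_n}$ for large $n$. It preserves each finite dimensional space $V_k$, so it is unitary.

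\emph{The embeddings are conjugate.} Consider all embeddings $\iota'$ with $\Hil_{\iota'}\cong\Hil_\iota$. The subfactors $\iota'(\cC(I))\subset\cB(I)$ are irreducible, have finite index, and have the same dual canonical sector \cite{LR95}. By \cite[Theorem 2.4]{IK02} such a sector carries only finitely many Q-systems up to equivalence.

If $\iota'$ and $\iota''$ give equivalent Q-systems, then an automorphism of $\cB(I)$ carries $\iota'$ to $\iota''$. It preserves the vacuum state, by uniqueness of the conditional expectations. Its implementing unitary intertwines the two actions of $\cC(I)$. It commutes with the modular conjugation, so it also intertwines those of $\cC(I')$. Local intertwiners between representations of finite dimension are global \cite[Theorem 2.3]{GL96}. Hence this unitary commutes with $U$ and defines an element of $\Aut(\cB)$.

So these embeddings form finitely many orbits under $\Aut(\cB)$. Each orbit is compact. Since $\iota_n\to\iota$, the embedding $\iota_n$ lies in the orbit of $\iota$ for large $n$.
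\end{proof}

\subsection{Finiteness and the Stable Galois Correspondence}
From now on $\cB$ is finitely generated.

\begin{thm}[Rigidity]\label{thm:Rigid}
Let $\A\subset\cB$ have finite index, and let $\cC_n$ be arbitrary subnets with $\cC_n\to\A$. Then there are $\alpha_n\in\Aut(\cB)$ with $\alpha_n\to\id$ and $\cC_n=\alpha_n(\A)$ for all large $n$.
\end{thm}
\begin{proof}
It suffices to show that every subsequence has a further subsequence for which the claim holds. By Theorem \ref{thm:Noether} the net $\A$ is finitely generated. So Proposition \ref{prop:Copy} gives embeddings $\iota_n\colon\A\to\cB$ with $\iota_n(\A)\subset\cC_n$. Along a subsequence they converge to an embedding $\iota$ with $\iota(\A)\subset\A$. Comparing graded dimensions gives $\iota(\A)=\A$.

By Proposition \ref{prop:Embeddings} we have $\iota_n=\alpha_n\circ\iota$ for large $n$. Along a further subsequence $\alpha_n\to\alpha$, and $\alpha\circ\iota=\iota$. Replacing $\alpha_n$ by $\alpha_n\alpha^{-1}$, we may assume that $\alpha_n\to\id$. The subnets $\alpha_n^{-1}(\cC_n)$ contain $\A$ and converge to $\A$. By Theorem \ref{thm:Bischoff} only finitely many subnets contain $\A$. So $\alpha_n^{-1}(\cC_n)=\A$ for large $n$.
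\end{proof}

\begin{thm}\label{thm:Finite}
The subnets of $\cB$ of index at most $d$ form finitely many orbits under $\Aut(\cB)$.
\end{thm}
\begin{proof}
If $\A_n\to\A$, then $E_{\A_n}(x)\to E_\A(x)$ strongly for all $x\in\cB(I)$. So the inequality $d\,E_{\A_n}(x)\geq x$ for positive $x$ passes to the limit, and the subnets of index at most $d$ form a compact set. By Theorem \ref{thm:Rigid} every orbit in this set is open.
\end{proof}

By the uniqueness in Theorem \ref{thm:Bischoff}, actions with conjugate fixed point nets are conjugate up to equivalence. This proves Theorem \ref{thm:Main}(2).

\begin{thm}\label{thm:Galois}
Let $K$ act properly on $\cB$, let $W\subset V_{\cB^K}$ be a finite dimensional subspace which generates $\cB^K$, and let $\cU$ be a neighbourhood of the identity in $\Aut(\cB)$. There is $\varepsilon>0$ such that every subnet $\cC$ with $\|(1-e_\cC)|_W\|\leq\varepsilon$ equals $\alpha(\cB^L)$ for some $\alpha\in\cU$ and some subhypergroup $L\subset K$. If $\cU$ is small enough, $L$ is unique.
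\end{thm}
\begin{proof}
Otherwise there are subnets $\cC_n$, none of this form, with $\|(1-e_{\cC_n})|_W\|\to0$. A subsequence converges to a subnet $\cC$ with $W\subset V_\cC$. Then $\cC\supset\cB^K$, so $\cC=\cB^L$ by Theorem \ref{thm:Bischoff}. Theorem \ref{thm:Rigid} gives a contradiction. The finitely many subnets $\cB^L$ have disjoint neighbourhoods, which gives the uniqueness.
\end{proof}

By Theorem \ref{thm:Noether} we may take $W=(V_{\cB^K})_{\leq M}$. This completes the proof of Theorem \ref{thm:Main}.

\subsection{Examples}
\begin{example}\label{ex:Lattice}
Let $\cB$ be the net of the lattice $\sqrt{2N}\,\ZZ$. It has $c=1$ and is generated in energy at most $N$. Its orbifold by $\ZZ_n\subset\mathsf U(1)$ is the net of the lattice $n\sqrt{2N}\,\ZZ$. Below energy $n^2N$ this orbifold agrees with the $\mathsf U(1)$-current subnet. So the bound in Theorem \ref{thm:Noether} must grow linearly in $N$, and necessarily $\beta(d)\geq\lfloor d\rfloor^2$. We have not determined the optimal $\beta(d)$.

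As $n\to\infty$ these orbifolds converge to the $\mathsf U(1)$-current subnet, and none of them is conjugate to it. So Theorem \ref{thm:Rigid} does not extend to orbifolds by compact groups or compact hypergroups.
\end{example}

\begin{example}\label{ex:Moebius}
Let $\cB_n$ be the M\"obius covariant net of the free bosonic field of weight $n$ \cite{GLW98}, and let $\cB=\bigotimes_{n\geq1}\cB_n$ be the tensor product with respect to the vacua. The eigenspaces of $L_0$ are finite dimensional. The sign change of the $n$-th field is an automorphism of order two, and the lowest energy at which it acts nontrivially is $n$. This gives infinitely many pairwise non-conjugate subnets of index two. So Theorem \ref{thm:Finite} fails for general M\"obius covariant nets.
\end{example}

\appendix
\section{The Elliptic Expansion}\label{app:Pillow}
We prove Proposition \ref{prop:Pillow} by writing the pillow construction of \cite[Section 7]{MSZ17} as an identity of formal series.

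The series $f(y)\in y+s\,\RR[y^{\pm1}][[s]]$ form a group under composition. Each is $\exp(\sum_nv_ny^{n+1}\partial_y)\,y$ for a unique vector field in $s\,\RR[y^{\pm1}][[s]]\,\partial_y$, and we put $U_f=\exp(\sum_nv_nL_n)$ on $V((s))$. The Baker--Campbell--Hausdorff formula converges $s$-adically. Together with the commutation relations of primary fields it gives (compare \cite{Hu97})
\[
U_fU_g=e^{c\,\Gamma(f,g)}U_{f\circ g},\qquad
U_fY(a,y)U_f^{-1}=f'(y)^{h_a}Y(a,f(y)),\qquad
U_f^*=U_{f^*}.
\]
Here $f^*(y)=1/f^{-1}(1/y)$, and $\Gamma(f,g)\in s\,\RR[[s]]$ does not depend on $V$.

\begin{proof}[Proof of Proposition \ref{prop:Pillow}]
Let $q=s^2$ and
\[
g(y)=y\prod_{n\geq1}\frac{1+q^{4n}(y^2-2)+q^{8n}}{1+q^{4n-2}(y^2-2)+q^{8n-4}} .
\]
Then $g$ is odd, $q\,g(2)^2=\kappa(q)$, and
\[
\vartheta(\zeta):=g(\zeta+\zeta^{-1})=(\zeta+\zeta^{-1})\prod_{n\geq1}\frac{(1+q^{4n}\zeta^2)(1+q^{4n}\zeta^{-2})}{(1+q^{4n-2}\zeta^2)(1+q^{4n-2}\zeta^{-2})}.
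\]
Cancelling factors gives
\begin{equation}\label{eq:Weld}
q\,\vartheta(\zeta)\vartheta(q\zeta)=1 .
\end{equation}
So for $0<|q|<1$ the function $\vartheta$ is elliptic on $\CC^\times/q^{2\ZZ}$. It has degree two, since its zeros are the simple zeros $\pm i$. As $\vartheta(\zeta)=\vartheta(\zeta^{-1})$, the zero of $\vartheta-\vartheta(1)$ at $\zeta=1$ has order exactly two, and so $g'(2)\neq0$. Hence $\lambda_1=(g(2)/g'(2))^2$ is holomorphic and without zeros on the unit disc, and positive on $[0,1)$.

Let $f$ be the inverse of $y\mapsto y+s^2/y$, and let $\tilde g(y)=s\,g(y/s)$. Both lie in the group above. Equation \eqref{eq:Weld} says that $\tilde g(f^{-1}(\zeta))\,\tilde g(f^{-1}(1/\zeta))=1$, that is, $f^*\circ f=\tilde g^*\circ\tilde g$. Therefore
\begin{equation}\label{eq:Sew}
U_f^*U_f=e^{c\,\Gamma}\,U_{\tilde g}^*U_{\tilde g}
\end{equation}
with a universal series $\Gamma$.

Let $\Xi=Y(a,2s)Y(b,-2s)\Omega=\sum_n(2s)^{n-h}\psi_n$. The operator $U_f$ is the exponential of a series in the $s^nL_{-n}$, $n\geq1$, with constant coefficients. So $U_f\Xi=\sum_ns^{n-h}\chi_n$ with $\chi_n\in V_n$. The operator $U_{\tilde g}$ involves only the $L_n$ with $n\geq0$. So it fixes $\Omega$, and
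\[
U_{\tilde g}\Xi=g'(2)^h\sum_n(s\,g(2))^{n-h}\psi_n .
\]
Since $T$ commutes with all $L_n$, equation \eqref{eq:Sew} gives
\begin{equation}\label{eq:Formal}
\Sigma_T(q)=e^{c\,\Gamma}\lambda_1(q)^{-h}F_T(\kappa(q)).
\end{equation}

To compute $\Gamma$ we take the Heisenberg algebra, with $c=1$ and modes $J_n$, and $a=b=\Omega$, $T=1$. For $n\geq1$ the function $\zeta^n+s^{2n}\zeta^{-n}$ is a polynomial in $y=\zeta+s^2/\zeta$. So $J_n+s^{2n}J_{-n}$ annihilates $U_f\Omega$, and
\[
U_f\Omega=\exp\Bigl(-\sum_{n\geq1}\frac{s^{2n}}{2n}J_{-n}^2\Bigr)\Omega,\qquad
e^{\Gamma}=\langle U_f\Omega,U_f\Omega\rangle=\prod_{n\geq1}(1-q^{2n})^{-1/2}.
\]
Thus \eqref{eq:Formal} is the asserted identity, with $\lambda_2=\prod_n(1-q^{2n})^{1/2}$.

It remains to prove convergence. The function $F_1$ is rational with finite poles at most at $\pm1$, and $\kappa$ omits these values. So for $T=1$ the right side of \eqref{eq:Formal} is holomorphic on the unit disc, and $\sum_n\|\chi_n\|^2q^n$ converges for $|q|<1$. Since $|\langle\chi_n,T\chi_n\rangle|\leq\|T\|\,\|\chi_n\|^2$, so does $\Sigma_T$.
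\end{proof}

\begin{thebibliography}{DNRX26}
\bibitem[AGP26]{AGP26} T.~A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440.
\bibitem[Bi17]{Bi17} M. Bischoff, \emph{Generalized orbifold construction for conformal nets}, Rev. Math. Phys. 29 (2017), arXiv:1608.00253.
\bibitem[BDG21]{BDG21} M. Bischoff, S. Del Vecchio and L. Giorgetti, \emph{Compact hypergroups from discrete subfactors}, J. Funct. Anal. 281 (2021).
\bibitem[BDG22]{BDG22} M. Bischoff, S. Del Vecchio and L. Giorgetti, \emph{Galois correspondence and Fourier analysis on local discrete subfactors}, Ann. Henri Poincar\'e 23 (2022).
\bibitem[BDG23]{BDG23} M. Bischoff, S. Del Vecchio and L. Giorgetti, \emph{Quantum operations on conformal nets}, Rev. Math. Phys. 35 (2023).
\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
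\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, \emph{From vertex operator algebras to conformal nets and back}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem[DNRX26]{DNRX26} C. Dong, S.-H. Ng, L. Ren and F. Xu, \emph{Categorical orbifold theory}, arXiv:2611.15630.
\bibitem[FQS86]{FQS86} D. Friedan, Z. Qiu and S. Shenker, \emph{Details of the non-unitarity proof for highest weight representations of the Virasoro algebra}, Comm. Math. Phys. 107 (1986).
\bibitem[GN03]{GN03} M. Gaberdiel and A. Neitzke, \emph{Rationality, quasirationality and finite W-algebras}, Comm. Math. Phys. 238 (2003).
\bibitem[GR26]{GR26} T. Gannon and B.~C. Rayhaun, \emph{Hypergroup symmetry in relative quantum field theories and chiral algebras}, arXiv:2606.05279.
\bibitem[Gui21]{Gui21} B. Gui, \emph{Categorical extensions of conformal nets}, Comm. Math. Phys. 383 (2021).
\bibitem[GL96]{GL96} D. Guido and R. Longo, \emph{The conformal spin and statistics theorem}, Comm. Math. Phys. 181 (1996).
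\bibitem[GLW98]{GLW98} D. Guido, R. Longo and H.-W. Wiesbrock, \emph{Extensions of conformal nets and superselection structures}, Comm. Math. Phys. 192 (1998).
\bibitem[HT25]{HT25} A.~G. Henriques and J.~E. Tener, \emph{Every conformal net has an associated unitary VOA}, arXiv:2507.20735.
\bibitem[HT26]{HT26} A.~G. Henriques and J.~E. Tener, \emph{Integrable VOAs}, arXiv:2612.14770.
\bibitem[Hu97]{Hu97} Y.-Z. Huang, \emph{Two-dimensional conformal geometry and vertex operator algebras}, Birkh\"auser, 1997.
\bibitem[IK02]{IK02} M. Izumi and H. Kosaki, \emph{On a subfactor analogue of the second cohomology}, Rev. Math. Phys. 14 (2002).
\bibitem[ILP98]{ILP98} M. Izumi, R. Longo and S. Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. 155 (1998).
\bibitem[Ka50]{Ka50} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan 5 (1950).
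\bibitem[KL04]{KL04} Y. Kawahigashi and R. Longo, \emph{Classification of local conformal nets. Case $c<1$}, Ann. of Math. 160 (2004).
\bibitem[KO02]{KO02} A. Kirillov, Jr. and V. Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002).
\bibitem[Lo89]{Lo89} R. Longo, \emph{Index of subfactors and statistics of quantum fields. I}, Comm. Math. Phys. 126 (1989).
\bibitem[LR95]{LR95} R. Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. 7 (1995).
\bibitem[MSZ17]{MSZ17} J. Maldacena, D. Simmons-Duffin and A. Zhiboedov, \emph{Looking for a bulk point}, J. High Energy Phys. 01 (2017), 013.
\bibitem[Ma17]{Ma17} D. Maz\'a\v c, \emph{Analytic bounds and emergence of $AdS_2$ physics from the conformal bootstrap}, J. High Energy Phys. 04 (2017), 146.
\bibitem[MZ42]{MZ42} D. Montgomery and L. Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942).
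\bibitem[PP86]{PP86} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem[Ri26]{Ri26} A. Riesen, \emph{Associated varieties of finite-group orbifolds}, arXiv:2611.03611.
\bibitem[Vi17]{Vi17} M. Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of Math. 185 (2017).
\bibitem[We06]{We06} M. Weiner, \emph{Conformal covariance and positivity of energy in charged sectors}, Comm. Math. Phys. 265 (2006).
\bibitem[Za87]{Za87} Al.~B. Zamolodchikov, \emph{Conformal symmetry in two-dimensional space: recursion representation of conformal block}, Theoret. Math. Phys. 73 (1987).
\end{thebibliography}

\end{document}
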